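\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\pr}{\mathrm{pr}}
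\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Gr}{Gr}

\title[Fourier--Mukai kernels for simple flops]{Fourier--Mukai kernels for the simple flops of types $D_4$, $D_5$, $G_2^{\dagger}$, $A_4^G$ and $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hara used tilting bundles to prove a derived equivalence for the canonical local model of the simple flop of type $D_4$. We give a closed formula for a Fourier--Mukai kernel: it is the unique non-split extension of the structure sheaf of the reduced fibre product by a line bundle on $Q^6\times Q^6$ placed in degree $-2$. We also give explicit kernels for the types $D_5$, $G_2^\dagger$, $A_4^G$ and $G_2$. The formulas hold in every model of these flops, including families, and the equivalences commute with push-forward to the base.
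\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}

Bondal and Orlov conjectured that smooth varieties related by a flop are derived equivalent. Kanemitsu's simple flops \cite{Kan22}, which are resolved by one smooth blow-up, are the basic test cases in higher dimensions. For Atiyah flops, Mukai flops and the flop of type $C_2$, an equivalence can be written down: its kernel is the structure sheaf of the fibre product \cite{BO95,Kaw02,Nam03,Hara22}.

For the canonical local model $X_+\xrightarrow{f_+}\Spec R\xleftarrow{f_-}X_-$ of type $D_4$, Hara \cite[Theorem~1.2]{Hara25} proved that there exists an $R$-linear derived equivalence $\Phi$ with $Rf_{-*}\circ\Phi\simeq Rf_{+*}$. He lists the description of a kernel as an open problem, for this type and for the types $D_5$, $G_2^\dagger$, $A_4^G$ and $G_2$ \cite[Appendix~A]{Hara25}. This article solves that problem for all five types, with no restriction to the local model.

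\subsection{The simple flop of type $D_4$ and its kernel}

A \emph{roof} $W$ has two $\PP^{r-1}$-bundle structures $p_\pm\colon W\to Z_\pm$ over Fano manifolds of Picard rank one, and $\omega_W\simeq\cO(-r,-r)$. Our five roofs are subvarieties of $P=Z_+\times Z_-$, and $c$ denotes the codimension. Put $N_\pm=(p_{\pm*}\cO(1,1))^\vee$. In type $D_4$ one has $W=\OG(3,8)$ and $Z_\pm=\OG_\pm(4,8)\simeq Q^6$.

\begin{defi}
A \emph{model} of the simple flop with roof $W$ consists of blow-ups $\phi_\pm\colon\wX\to X_\pm$ of smooth varieties along smooth centres $\cZ_\pm$, with a common exceptional divisor $E$, such that $\cZ_+\leftarrow E\to\cZ_-$ is an \'etale locally trivial family of copies of $Z_+\leftarrow W\to Z_-$ over a smooth variety $M$. In the \emph{canonical local model}, $M$ is a point, $X_\pm=\Tot(N_\pm)$ and $\wX=\Tot(\cO_W(-1,-1))$.
\end{defi}

When $M$ is a point, let $\Gamma=\wX\cup P\subset X_+\times X_-$ be the reduced union. If there is a flopping contraction, $\Gamma$ is the reduced fibre product.

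\begin{thm}\label{thm:D4}
Consider any model of type $D_4$ or $G_2^\dagger$ in which $M$ is a point. Then $\Ext^3_{X_+\times X_-}(\cO_\Gamma,\cO_P(-1,-1))\simeq\C$, and the non-split extension
\[ \cO_P(-1,-1)[2]\to\cK\to\cO_\Gamma \]
is the kernel of an equivalence $\Db(X_+)\simeq\Db(X_-)$.
\end{thm}

\subsection{Other types and arbitrary models}

The sheaf $\cO_{\wX}$ is filtered by the ideals $\cO_{\wX}(-kE)$, with quotients $\cO_W(k,k)$. Replacing the first quotient by $\cO_P$ produces $\cO_\Gamma$. Our kernels replace the first $m$ quotients by complexes $\cR_k(k,k)$, where the maps $\cR_k\to\cO_W$ on $P$ are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|ccc|l}
\text{type}&Z_+&Z_-&r&c&m&\cR_0,\dots,\cR_{m-1}\\ \hline
D_4&\OG_+(4,8)&\OG_-(4,8)&4&3&2&\cO_P,\ \cR^{\rm tr}\\
D_5&\OG_+(5,10)&\OG_-(5,10)&5&6&3&\cO_P,\ \cR^{\rm Cl},\ \cR^{\rm tr}\\
G_2^\dagger&Q^5&Q^5&3&3&2&\cO_P,\ \cR^{\rm tr}\\
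A_4^G&\Gr(3,5)&\Gr(2,5)&3&4&2&\cR^{\rm inc},\ \cR^{\rm tr}\\
G_2&G_2\text{-Grassmannian}&Q^5&2&4&1&\cR^{\rm inc}
\end{array}
\]
Let $\cU_\pm\subset V\otimes\cO$ be the tautological subbundles on $Z_\pm$.
\begin{itemize}
\item In the first four types $\omega_{Z_\pm}=\cO(-r-m)$, so $\omega_{W/P}=\cO_W(m,m)$. The complex $\cR^{\rm tr}$ is defined by the triangle
\[ \cR^{\rm tr}\to\cO_W\to\cO_P(-m,-m)[c], \]
whose second arrow is the trace map of Grothendieck duality.
\item In types $A_4^G$ and $G_2$ one has $\cU_-\subset\cU_+$ along $W$, and
\[ \cR^{\rm inc}=[\,(V/\cU_+)^\vee\boxtimes\cU_-\to\cO_P\,]. \]
\item In type $D_5$, let $\cB_i$ be the bundle on $Z_+$ whose fibre at a pure spinor $s_+$ is spanned by the Clifford products $v_1\cdots v_is_+$ with $v_j\in V$. Then
\[ \cR^{\rm Cl}=[\,\cB_0\boxtimes(\Sym^2\cU_-)(-1)\to\cB_1\boxtimes\cU_-(-1)\to\cB_2\boxtimes\cO(-1)\to\cO_P\,]. \]
The first two arrows are Clifford multiplication, and the last is the pairing of spinors.
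\end{itemize}
In the last two complexes $\cO_P$ has degree zero. All these objects extend canonically to $\cZ_+\times_M\cZ_-$ in any model (Section~\ref{sec:constr}), and we regard them as objects on $X_+\times X_-$.

\begin{thm}\label{thm:main}
Consider any model of a simple flop of type $D_4$, $D_5$, $G_2^\dagger$, $A_4^G$ or $G_2$.
\begin{enumerate}
\item Put $\cK_m=\cO_{\wX}(-mE)$ and $\alpha_m=\mathrm{id}$. For $k=m-1,\dots,0$, the composite
\[ \cR_k(k,k)[-1]\to\cO_E(-kE)[-1]\to\cO_{\wX}(-(k+1)E) \]
lifts uniquely through $\alpha_{k+1}$ to $\cK_{k+1}$. If $\cK_k$ is the cone of the lift, then $\alpha_{k+1}$ extends uniquely to $\alpha_k\colon\cK_k\to\cO_{\wX}(-kE)$.
\item The object $\cK=\cK_0$ is the kernel of an equivalence $\Phi\colon\Db(X_+)\xrightarrow{\sim}\Db(X_-)$.
\item If $f_\pm\colon X_\pm\to Y$ are morphisms to a variety with $f_+\phi_+=f_-\phi_-$, then $Rf_{-*}\circ\Phi\simeq Rf_{+*}$, and $\Phi$ is $H^0(\cO_Y)$-linear.
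\end{enumerate}
\end{thm}

\subsection{Comparison with previous works}

For the canonical local model of type $D_4$, Theorem~\ref{thm:main} contains \cite[Theorem~1.2]{Hara25}. After a twist by line bundles, $\Phi$ exchanges the tilting bundles $\cT_\pm^\sharp$ of that paper.

The existence of equivalences in the five types is known. It was proved by mutations in \cite{Xie24,RX24,Mor22,Ueda19}, and by tilting bundles on the local models of types other than $D_5$ in \cite{Hara25,Hara24,DHKR25,Hara21}. As Hara notes in \cite[Section~1]{Hara24}, mutations work in general models but leave the compatibility with $Rf_{\pm*}$ unclear, while his tilting argument gives that compatibility on the local model. What is new here is the kernel, which gives both at once.

We use Hara's tilting bundles in types $D_4$, $G_2^\dagger$ and $G_2$. The bundle $\cJ$ below generalises the dual of his key bundle, and the comparison of $\Ext$ groups on the common open set is also taken from \cite{Hara25}. The bundles used in type $D_5$ are modelled on the blocks of Kuznetsov and Polishchuk \cite{KP16}. Reduction to a local model by deformation to the normal cone is a known device; see for example \cite{Bar20}.

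One would like such a formula in type $D_n$ for every $n$. We have not found one for $n\geq6$, and we make no claim about those types.

\begin{NaC}
The ground field is $\C$, and $\Db(X)$ is the bounded derived category of coherent sheaves. The functor with kernel $\cF$ is $\Phi_\cF$. A complex is \emph{acyclic} if its $\RG$ vanishes. On the canonical local model, a bundle on $Z_\pm$ and its pull-back to $X_\pm$ have the same name. Twists are applied last, so $\Lambda^2\cU(w)$ means $(\Lambda^2\cU)(w)$. We drop the subscript $\pm$ when it is clear.
\end{NaC}

\section{Preliminaries}

In this section $X_\pm$ is the canonical local model, and $X^\circ$ is the common complement of the zero-sections. The \emph{strict transform} $F^\st$ of a vector bundle $F$ on $X_+$ is the reflexive extension of $F|_{X^\circ}$ to $X_-$. For example $\cO(w)^\st=\cO(-w)$.

Let $\Phi$ be a Fourier--Mukai functor whose kernel agrees with $\cO_{\wX}$ outside $P$. It commutes with restriction to $X^\circ$. Call $F$ \emph{good} if $\Phi(F)$ is a reflexive sheaf, in which case $\Phi(F)=F^\st$.

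\begin{lem}\label{lem:good}
Let $0\to F_1\to F_2\to F_3\to0$ be an exact sequence of vector bundles on $X_+$.
\begin{enumerate}
\item If $F_1$ and $F_3$ are good, so is $F_2$.
\item If $F_2$ and $F_3$ are good and $F_2^\st\to F_3^\st$ is surjective, then $F_1$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
Reflexive sheaves are closed under extensions and kernels, and a map between them is determined on $X^\circ$.
\end{proof}

\begin{lem}\label{lem:crit}
Let $\cT$ be a good vector bundle that generates $\Db(X_+)$. Suppose that $\cT^\st$ is locally free, and that $\Ext^i(\cT,\cT)$ and $\Ext^i(\cT^\st,\cT^\st)$ vanish for $i\geq r-1$. Then $\Phi$ is an equivalence.
\end{lem}

\begin{proof}
The zero-sections have codimension $r$. By local cohomology, for $i\leq r-2$ both $\Ext^i$ groups restrict isomorphically to the $\Ext^i$ group on $X^\circ$. Thus $\Phi$ is bijective on $\Ext^\bullet(\cT,\cT)$, and so it is fully faithful. The support of the kernel is proper over both factors and $\omega_{X_\pm}$ is trivial, so the left and right adjoints of $\Phi$ coincide. The image of $\Phi$ is therefore an orthogonal summand of $\Db(X_-)$, which is indecomposable \cite[Example~3.2, Theorem~3.3]{Bri99}.
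\end{proof}

We will also use that the pull-back of a generator of $\Db(Z_+)$ generates $\Db(X_+)$ \cite[Lemma~3.1]{Hara21}.

\section{On the five roofs}

\subsection{Geometry and exceptional collections}\label{sec:geom}

For $y\in Z_-$, the fibre of $p_-$ is a linear space $\Pi_y\simeq\PP^{r-1}$ in $Z_+$. We write $\cF_y$ for the derived restriction to $Z_+\times\{y\}$ of a complex $\cF$ on $P$, and $\cQ_k$ for the cone of $\cR_k\to\cO_W$.

In type $D_n$ one has $\dim V=2n$, $V/\cU=\cU^\vee$, $\det\cU^\vee=\cO(2)$ and $N=\cU^\vee(-2)$. The roof is the locus where $\cU_+\cap\cU_-$ has dimension $n-1$. The restriction $\cU^\vee|_{\Pi_y}$ is an extension of $T_{\Pi_y}(-1)$ by $\cO(1)$, so the Euler sequence gives
\begin{equation}\label{eq:Pi}
0\to\cO(-1)\to\cO^{\oplus n}\oplus\cO(1)\to\cU^\vee|_{\Pi_y}\to0.
\end{equation}

The roof of type $G_2^\dagger$ is the intersection of the roof of type $D_4$ with a product of two general hyperplane sections \cite[Section~2.1]{Hara24}. Here $\cU$ is the spinor bundle of $Q^5$, the sequence \eqref{eq:Pi} with $n=4$ remains valid, and $N=\ker(\cU(-1)\twoheadrightarrow\cO(-1))$. The bundle $\cU^\vee(w)\simeq\cU(w+1)$ is acyclic for $-5\leq w\leq-1$.

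In types $A_4^G$ and $G_2$ one has $\dim V=5$ and $7$ respectively, and
\begin{equation}\label{eq:Pi2}
\cU_+|_{\Pi_y}\simeq(\cU_{-,y}\otimes\cO)\oplus\cO(-1).
\end{equation}
In type $A_4^G$, moreover, $N_+=\cU_+^\vee(-2)$ and $N_-=(V/\cU_-)(-2)$. In type $G_2$, $\cU_+$ has rank two and $\cU_-=\cO(-1)$.

In types $D_5$, $A_4^G$ and $G_2$, the variety $Z_+$ has index $\iota=8$, $5$ and $3$. By \cite[Section~6]{Kuz06} it has a full exceptional collection
\begin{equation}\label{eq:coll}
\Db(Z_+)=\langle\cU(1-\iota),\cO(1-\iota),\dots,\cU(-1),\cO(-1),\cU,\cO\rangle,
\end{equation}
in which each pair $(\cU,\cO)$ mutates to $(\cO,V/\cU)$.

\subsection{Borel--Bott--Weil computations}

On $\OG_\pm(n,2n)$ the irreducible homogeneous bundles $\cF_\xi$ are indexed by weights $\xi_1\geq\dots\geq\xi_n$, all in $\mathbb Z$ or all in $\mathbb Z+\frac12$. Thus $\cU^\vee=\cF_{(1,0,\dots,0)}$ and $\cO(1)=\cF_{(1/2,\dots,1/2)}$. Put $x=\xi+(n-1,\dots,1,0)$. If two of the $|x_i|$ coincide, then $\cF_\xi$ is acyclic. Otherwise its cohomology lies in degree $\#\{i<j: x_i+x_j<0\}$.

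Let $\sC[p,q]$ be the triangulated category generated by the $\cF_\xi$ with $p\leq2\xi_i\leq q$ for all $i$. These intervals add under tensor products. The sequence $0\to\cU\to V\otimes\cO\to\cU^\vee\to0$ and its Koszul complexes give
\begin{equation}\label{eq:cubes}
\begin{gathered}
\cU^\vee\in\sC[0,2]\cap\sC[-2,0],\qquad \Lambda^2\cU^\vee\in\sC[0,2]\cap\sC[-4,0],\\
\Sym^2\cU^\vee\in\sC[0,4]\cap\sC[-2,0].
\end{gathered}
\end{equation}

\begin{lem}\label{lem:bbw}
\textup{(1)} Every object of $\sC[3-2n,-1]$ is acyclic.

\textup{(2)} If $\xi_1<0$, then $H^q(\cF_\xi)=0$ for $q<n-1$.
\end{lem}

\begin{proof}
If the $|x_i|$ are distinct, the largest is at least $n-1$. This is impossible in (1). In (2) the largest must be $-x_n$, so $x_i+x_n<0$ for all $i<n$.
\end{proof}

\begin{lem}\label{lem:ext5}
On either side $X$ of the canonical local model of type $D_5$, let $F$ and $F'$ be among
\begin{gather*}
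\cO(w)\ \ (-7\leq w\leq0),\qquad \cU^\vee(w)\ \ (-7\leq w\leq-2),\qquad \cU(w)\ \ (-5\leq w\leq0),\\
\Lambda^2\cU^\vee(w),\ \Lambda^2\cU(w)\ \ (-5\leq w\leq-2).
\end{gather*}
Then $\Ext^i_X(F,F')=0$ for $i\geq4$.
\end{lem}

\begin{proof}
Let $\cF_\eta$ be a summand of $F^\vee\otimes F'$. Then $\eta_5\geq-\frac72$ and $\eta_1-\eta_5\leq2$. Suppose that a summand $\cF_\xi$ of $\cF_\eta\otimes\Sym^k(N^\vee)$ has cohomology in some degree $\geq4$. Pieri's rule gives
\[ \eta_i+k\geq\xi_i\geq\eta_{i+1}+k\quad(i\leq4),\qquad \xi_5\geq\eta_5,\qquad \textstyle\sum\xi_i=\sum\eta_i+4k. \]
Since $x_5\geq-\frac72$ and the $|x_i|$ are distinct, $x_1\geq4$. At most three negative sums $x_i+x_j$ involve $x_5$, so $x_3+x_4<0$, and hence $x_4\leq-1$. Therefore
\[ 0\leq\xi_1\leq\eta_1+k\leq\eta_5+k+2\leq\xi_4+2\leq0, \]
and equality holds throughout. Now $x_1=4$, $x_3=0$ and $x_4=-1$, and the assumption on the degree forces $x=(4,2,0,-1,-3)$. As $-\frac72\leq\eta_5=-2-k\leq\xi_5=-3$, we get $k=1$ and then $\eta=(-1,-2,-3,-3,-3)$.

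Write $F^\vee=\Lambda^a\cU^\vee(u)$ and $F'=\Lambda^b\cU^\vee(v)$ with $0\leq a,b\leq4$. This $\eta$ requires $\{a,b\}=\{1,2\}$ and $u+v=-6$. But $u\geq0$ and $v\geq-5$ if $a=1$, while $u\geq2$ and $v\geq-7$ if $a=2$. This is a contradiction.
\end{proof}

\subsection{The Clifford complex}

In type $D_5$, let $S_\pm$ be the two half-spin representations, which are dual to each other, with $Z_\pm$ the variety of pure spinors in $S_\pm$. Then $\cB_0=\cO(-1)$ and $\cB_1=\cU^\vee(-1)$, and there are exact sequences
\begin{equation}\label{eq:B2}
0\to\cO(-1)\to\cB_2\to\Lambda^2\cU^\vee(-1)\to0,\qquad 0\to\cB_2\to S_+\otimes\cO\to\cU(1)\to0.
\end{equation}

Fix $y\in Z_-$, with isotropic subspace $L\subset V$. Identify $S_-\oplus S_+$ with $\Lambda^\bullet(V/L)$ so that $y=[1]$. Products of $j$ vectors applied to $1$ span $C_j=\Lambda^j\oplus\Lambda^{j-2}\oplus\cdots$. The spaces $C_0,\dots,C_3$ have dimensions $1,5,11,15$, and the annihilator of $C_j$ is $C_{3-j}$. The points of $\Pi_y$ are the lines in $C_1$, so the fibres of $\cB_i$ over $\Pi_y$ span $C_{i+1}$.

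Since $L$ is isotropic and kills $1$, $\cR^{\rm Cl}$ is a complex. Its last arrow vanishes on $W$ because $C_3$ annihilates $C_0$. This defines the map $\cR^{\rm Cl}\to\cO_W$.

\begin{lem}\label{lem:Cl}
In type $D_5$, the complex $\cQ_{1,y}\otimes F(1)$ is acyclic for
\[ F=\cO,\quad\cO(-1),\quad\cO(-2),\quad\cU^\vee(-2),\quad\Lambda^2\cU^\vee(-2). \]
\end{lem}

\begin{proof}
By \eqref{eq:B2} and its dual, each $F(1)$ lies in the triangulated category generated by the duals of $G=\cB_0,\cB_1,\cB_2,\cO,\cO(1)$. So it suffices to show that
\[ \RHom(G,\cR^{\rm Cl}_y)\to\RHom(G,\cO_{\Pi_y}) \]
is an isomorphism for these $G$. By \eqref{eq:coll} and \eqref{eq:B2}, $(\cB_0,\cB_1,\cB_2,\cO,\cO(1))$ is an exceptional collection. This settles $G=\cO$ and $G=\cO(1)$.

Let $G=\cB_i$. By Borel--Bott--Weil, $\RHom(\cB_i,\cB_j)$ is $\C$, $V$ or $\Lambda^2V\oplus\C$ for $j-i=0,1,2$, acting by Clifford multiplication, and $\RHom(\cB_i,\cO)$ is a half-spin representation. For $i=0,1,2$ the source is therefore
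\[ [\Sym^2L\to L\otimes V\to\Lambda^2V\oplus\C\to S_-],\qquad[L\to V\to S_+],\qquad[\C\to S_-]. \]
The last arrow has image $C_{2-i}$. Comparison with the Koszul resolution of $\Lambda^{2-i}(V/L)$ shows that there is no cohomology in negative degrees. Thus the source is $C_{i+1}^\vee$, of dimension $5$, $11$ or $15$. It injects into $H^0(\Pi_y,\cB_i^\vee)$, because the fibres of $\cB_i$ span $C_{i+1}$.

Finally, $\cB_i^\vee|_{\Pi_y}$ has a filtration whose factors are, for $i=0,1,2$,
\[ \cO(1);\qquad\Omega^1(2),\ \cO;\qquad\Omega^2(3),\ \Omega^1(1),\ \cO(1). \]
On $\PP^4$ these have no higher cohomology, and their sections have total dimension $5$, $11$ and $15$.
\end{proof}

\subsection{Levels}

\begin{defi}
Let $F$ be a vector bundle on $Z_+$. Write $(\mathrm R_k)$ for the condition that $\cR_{k,y}\otimes F(k)$ is acyclic for all $y$, and $(\mathrm Q_k)$ for the same condition with $\cQ_k$. We say that $F$ has \emph{level} $s\in\{0,\dots,m\}$ if
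\begin{enumerate}
\item[(a)] $(\mathrm R_k)$ holds for $0\leq k<s$, and $(\mathrm Q_k)$ holds for $s\leq k<m$;
\item[(b)] for all $y$, $H^0(\Pi_y,F(k))=0$ if $k<s$, and $H^{>0}(\Pi_y,F(k))=0$ if $k\geq s$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:levels}
The following bundles have the indicated levels.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|l|l|l}
&0&1&2&3\\ \hline
D_4&\cO&\cO(-1),\dots,\cO(-4),&\cO(-5)&\\
&&\cU^\vee(-2),\ \cU^\vee(-3)&&\\ \hline
D_5&\cO&\cO(-1),\ \cO(-2),&\cO(-3),\dots,\cO(-6),\ \Lambda^2\cU^\vee(-3),&\cO(-7)\\
&&\cU^\vee(-2),\ \Lambda^2\cU^\vee(-2)&\cU^\vee(-3),\ \cU^\vee(-4),\ \cU^\vee(-5),&\\
&&&\Sym^2\cU^\vee(-4),\ \Sym^2\cU^\vee(-5)&\\ \hline
G_2^\dagger&\cO&\cO(-1),\dots,\cO(-3),\ \cU^\vee(-2)&\cO(-4)&\\ \hline
A_4^G&\cO,\ \cU&\cO(-1),\dots,\cO(-3),\ \cU(-1),&\cO(-4)&\\
&&\cU(-2),\ \cU^\vee(-2),\ \cU^\vee(-3)&&\\ \hline
G_2&\cO,\ \cU&\cO(-1),\ \cO(-2),\ \cU(-1)&&
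\end{array}
\]
\end{prop}

\begin{proof}
Use \eqref{eq:Pi2}, or \eqref{eq:Pi} and its exterior and symmetric squares. In each case $F(s)|_{\Pi_y}$ has a resolution of length less than $r-1$ by sums of line bundles $\cO(j)$ with $-r<j\leq0$. This gives (b). We check (a) for each complex in turn.

\emph{The complex $\cR_0=\cO_P$.} Clearly $\cO$ satisfies $(\mathrm Q_0)$. Condition $(\mathrm R_0)$ says that $F$ is acyclic. For the bundles of positive level this follows from \eqref{eq:cubes} and Lemma~\ref{lem:bbw}, or from Section~\ref{sec:geom} in type $G_2^\dagger$.

\emph{The complex $\cR_0=\cR^{\rm inc}$.} The pair $(\cO,V/\cU)$ is exceptional, so $\cO$ satisfies $(\mathrm Q_0)$. So does $V/\cU$, since by \eqref{eq:Pi2}
\[ \RG(\cR_{0,y}\otimes V/\cU)=[\cU_{-,y}\to V]\xrightarrow{\sim}\RG(\Pi_y,V/\cU). \]
Hence $\cU$ satisfies $(\mathrm Q_0)$. Condition $(\mathrm R_0)$ holds on $\langle\cU,\cO\rangle^\perp$, which contains the bundles of positive level by \eqref{eq:coll}. In type $A_4^G$ we use here the sequence
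\begin{equation}\label{eq:Gr}
0\to(V/\cU)(-1)\to V^\vee\otimes\cO\to\cU^\vee\to0.
\end{equation}

\emph{The complex $\cR_1=\cR^{\rm Cl}$.} Lemma~\ref{lem:Cl} gives $(\mathrm Q_1)$ in levels $0$ and $1$. The bundles of levels $2$ and $3$ lie in $\sC[-7,-3]$ by \eqref{eq:cubes}, and $\cR_{1,y}(1)$ lies in $\sC[0,2]$. So Lemma~\ref{lem:bbw} gives $(\mathrm R_1)$.

\emph{The complex $\cR_{m-1}=\cR^{\rm tr}$.} The bundle of level $m$ is $\cO(1-r-m)$. It satisfies $(\mathrm R_{m-1})$ because the trace $\RG(\omega_{\Pi_y})\to\RG(\omega_{Z_+})[c]$ is an isomorphism. Condition $(\mathrm Q_{m-1})$ says that $F(-1)$ is acyclic. In type $D_n$ this holds because the bundles of level less than $m$ lie in $\sC[4-2n,0]$. In type $G_2^\dagger$ it follows from Section~\ref{sec:geom}. In type $A_4^G$ it follows from \eqref{eq:coll} and Serre duality.
\end{proof}

\section{Construction of the kernels}\label{sec:constr}

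\subsection{Vanishing of the obstructions}

\begin{lem}\label{lem:obs}
If $0\leq k<l<m$ and $a+b+q\leq1$, then
\[ \Ext^q_P\bigl(\cR_k(k,k),\ \cQ_l(l,l)\otimes(\Lambda^aN_+\boxtimes\Lambda^bN_-)\bigr)=0. \]
\end{lem}

\begin{proof}
First let $l=m-1$, so that $\cQ_l(l,l)=\cO(-1,-1)[c]$. For a bundle $G$ on $Z_\pm$, let $e(G)$ be the least value of $a+j$ with $H^j(G^\vee(-1)\otimes\Lambda^aN)\neq0$. By the K\"unneth formula, it is enough that every term $G_+\boxtimes G_-$ of $\cR_k(k,k)$ in degree $-i$ satisfies
\[ e(G_+)+e(G_-)\geq c+2-i. \]

In types $D_4$, $G_2^\dagger$ and $A_4^G$ one has $c\leq4$, and we claim that $e(G_\pm)\geq3$. The bundles $G^\vee(-1)$ and $N(-1)$ are acyclic. When $G\neq\cO$, the bundle $G^\vee(-1)\otimes N$ is $T_{\Gr(2,5)}(-3)$, which is acyclic by Bott's theorem. Finally, $G^\vee(-1)\otimes\Lambda^2N$ has ample dual, hence no sections. This proves the claim.

In type $D_5$ one has $c=6$, and $G_+$ is one of $\cO$, $\cO(1)$, $\cU^\vee$ and $\cB_2(1)$. All weights of $G_+^\vee(-1)\otimes\Lambda^aN$ satisfy $-3-2a\leq2\xi_j\leq-1$. By Lemma~\ref{lem:bbw}, this bundle is acyclic if $a\leq2$, and it never has cohomology below degree $4$. So $e(G_+)\geq7$, which suffices for $i\geq1$. For $i=0$ the same bound holds for $G_-$.

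There remains $(k,l)=(0,1)$ in type $D_5$. It suffices to show that
\[ H^q(\cQ_{1,y}(1)\otimes\Lambda^aN)=0\qquad(a+q\leq1). \]
For $a\leq1$ this follows from Lemma~\ref{lem:Cl}. For $a\geq2$ we have $q<0$, so it is enough that $H^{\leq0}(\cR_{1,y}(1)\otimes\Lambda^aN)=0$. The terms of $\cR_{1,y}(1)$ in degrees $-3,\dots,0$ are $\cO$, $\cU^\vee$, $\cB_2(1)$ and $\cO(1)$. After tensoring with $\Lambda^aN$, all their irreducible factors have $\xi_1<0$, and hence no cohomology below degree $4$, except
\[ \cF_{(0,-1,-2,-2,-2)},\qquad\cF_{(0,-1,-1,-2,-2)},\qquad\cF_{(0,0,-2,-2,-2)}. \]
The first two are acyclic. The third has only $H^3$, and it occurs in the term of degree $-1$.
\end{proof}

\subsection{The kernel in an arbitrary model}

Put $\mathcal P=\cZ_+\times_M\cZ_-$. A line bundle on $E$ has a unique extension to $\mathcal P$. Indeed, this holds \'etale locally on $M$, and the local extensions glue because an automorphism of an extension is determined by its restriction to $E$. We write $\cO(k,k)$ for the extension of $\cO_E(-kE)$. To define $\cR^{\rm tr}$ on $\mathcal P$, we use the extension of $\omega_{E/\mathcal P}^{-1}$ as the target of the trace map. The complexes $\cR^{\rm inc}$ and $\cR^{\rm Cl}$ are equivariant under the automorphism group of the diagram $Z_+\leftarrow W\to Z_-$, which is $\mathrm{PGL}_5$, $G_2$ or $\mathrm{PSO}_{10}$. They therefore define complexes on $\mathcal P$ too.

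For later use we work over a smooth base $B$: assume that the model maps to $B$, with $X_\pm$ and $M$ smooth over $B$, and replace $X_+\times X_-$ by $X_+\times_BX_-$.

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
Let $\nu\colon\mathcal P\to X_+\times_BX_-$ be the embedding. Its normal bundle $\mathcal N$ is filtered by the pull-backs of $T_{M/B}$, $N_{\cZ_+/X_+}$ and $N_{\cZ_-/X_-}$. For any complex $\cF$, the object $\nu^!\nu_*\cF$ is an iterated extension of the $\cF\otimes\Lambda^j\mathcal N[-j]$. Applying Lemma~\ref{lem:obs} on the fibres over $M$, we obtain
\begin{equation}\label{eq:obs}
\Ext^{\leq1}_{X_+\times_BX_-}(\cR_k(k,k),\cQ_l(l,l))=0\qquad(k<l).
\end{equation}

Suppose inductively that the cone of $\alpha_{k+1}$ is an iterated extension of the $\cQ_l(l,l)$ with $l>k$. By \eqref{eq:obs} the lift exists and is unique. The $3\times3$ lemma then gives $\alpha_k$, whose cone is an iterated extension of the $\cQ_l(l,l)$ with $l\geq k$. Two choices of $\alpha_k$ differ by a map $\cR_k(k,k)\to\cO_{\wX}(-kE)$. Such a map is zero, since the source lies in degrees $\leq0$ and the target has no sections supported on $\mathcal P$.
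\end{proof}

All the data commute with restriction to a fibre over $B$. By uniqueness, so does $\cK$.

\section{Derived equivalence}

\subsection{Images of vector bundles}

Until Section~\ref{sec:global} we work with the canonical local model and with $\Phi=\Phi_\cK$.

\begin{lem}\label{lem:level}
Every bundle in Proposition~\ref{prop:levels} is good.
\end{lem}

\begin{proof}
Let $F$ have level $s$. Condition (a) gives $\Phi(F)\simeq\Phi_{\cK_s}(F)\simeq\Phi_{\cO_{\wX}(-sE)}(F)$. The push-forward of this object along the affine map $X_-\to Z_-$ is
\[ \bigoplus_{k\geq s}Rp_{-*}\bigl(p_+^*F(k,k)\bigr)=\bigoplus_{k\in\mathbb Z}p_{-*}\bigl(p_+^*F(k,k)\bigr), \]
where the equality follows from (b). The right side is the underived push-forward of $F|_{X^\circ}$. Hence $\Phi(F)=F^\st$.
\end{proof}

On both sides in type $D_n$, and on $X_-$ in type $A_4^G$, we have $N=(V/\cU)(-2)$. So there is a tautological map $\cO(2)\to V/\cU$ on $X_\pm$. Put $\mathcal V=(V\otimes\cO)\oplus\cO(2)$, and define a vector bundle $\cJ=\cJ_\pm$ by the first of the exact sequences
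\begin{equation}\label{eq:J}
0\to\cJ\to\mathcal V\to V/\cU\to0,\qquad 0\to\cU\to\cJ\to\cO(2)\to0.
\end{equation}
Over $X^\circ$, the projection to $V$ identifies $\cJ_\pm$ with $\cU_++\cU_-$. Thus $\cJ_+^\st=\cJ_-$ in type $D_n$, and $\cU_+^\st=\cJ_-$ in type $A_4^G$.

\begin{lem}\label{lem:J}
In type $D_4$, $\cJ^\vee(-3)$ and $\cJ(-2)$ are good. In type $D_5$, the following are good:
\[ \cJ(w),\ \cJ^\vee(w)\ \ (-5\leq w\leq-2),\qquad\Lambda^2\cJ^\vee(-2),\ \Lambda^2\cJ^\vee(-3),\qquad\Lambda^2\cJ(-4),\ \Lambda^2\cJ(-5). \]
\end{lem}

\begin{proof}
The bundle $\Lambda^j\cJ^\vee(w)$ is an extension of $\Lambda^j\cU^\vee(w)$ by $\Lambda^{j-1}\cU^\vee(w-2)$. So Lemmas~\ref{lem:level} and~\ref{lem:good}~(1) apply to it. For the other bundles, use the resolutions
\[ 0\to\cJ\to\mathcal V\to\cU^\vee\to0,\qquad 0\to\Lambda^2\cJ\to\cJ\otimes\mathcal V\to\Sym^2\mathcal V\to\Sym^2\cU^\vee\to0. \]
Omit the last terms and take strict transforms. We get complexes of vector bundles of length at most $2$, which resolve vector bundles outside a subset of codimension at least $4$. By the acyclicity lemma they are resolutions on all of $X_-$. Their cokernels and syzygies have depth at least $2$ along that subset, so they are reflexive.

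Hence the short exact sequences that make up the two resolutions stay exact under strict transform. Now apply Lemma~\ref{lem:good}~(2), once for $\cJ(w)$ and then twice for $\Lambda^2\cJ(w)$.
\end{proof}

\subsection{The canonical local models}

\begin{prop}\label{prop:local}
For the canonical local model of each of the five types, $\Phi$ is an equivalence.
\end{prop}

\begin{proof}
In each type we find a bundle $\cT$ as in Lemma~\ref{lem:crit}.

\smallskip
\emph{Type $D_4$.} The second sequence in \eqref{eq:J} does not split. Indeed, a splitting would lift the tautological map to $V\otimes\cO$, and the part of the lift that is linear along the fibres would lie in $V\otimes H^0(Z_+,\cU)=0$. So $\cJ^\vee$ is the bundle $\mathcal P_+$ of \cite[Definition~4.2]{Hara25}, and
\[ \cT=\bigoplus_{w=-5}^0\cO(w)\oplus\cJ^\vee(-3)\oplus\cJ(-2) \]
is Hara's $\cT_+^\sharp(-3)$. This bundle and its strict transform are tilting bundles \cite[Theorems~4.4 and~4.8, Proposition~4.10]{Hara25}. It is good by Lemmas~\ref{lem:level} and~\ref{lem:J}.

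\smallskip
\emph{Type $G_2^\dagger$.} By \cite[Theorems~3.4 and~3.5]{Hara24}, there is an extension $G$ of $\cU^\vee(-2)$ by $\cO(-4)$ such that $\cT=\bigoplus_{w=-4}^0\cO(w)\oplus G$ and $\cT^\st$ are tilting bundles. This $\cT$ is good by Lemmas~\ref{lem:level} and~\ref{lem:good}~(1).

\smallskip
\emph{Type $D_5$.} The bundle
\[ \cT=\bigoplus_{w=-7}^0\cO(w)\oplus\bigoplus_{w=-5}^{-2}\cJ^\vee(w)\oplus\bigoplus_{w=-3}^{-2}\Lambda^2\cJ^\vee(w)\oplus\bigoplus_{w=-5}^{-4}\Lambda^2\cJ(w) \]
is good, and $\cT^\st$ is locally free. By \eqref{eq:J}, both $\cT$ and $\cT^\st(-7)$ are filtered by bundles from Lemma~\ref{lem:ext5}. So they have no self-extensions in degrees $\geq4=r-1$.

The category generated by $\cT$ contains $\cU^\vee(w)$ and $\cU(w)$ for $-5\leq w\leq-2$. It therefore contains $\Lambda^2\cU^\vee(-2)$, $\Lambda^2\cU^\vee(-3)$, $\Lambda^2\cU(-4)$ and $\Lambda^2\cU(-5)$. By \eqref{eq:B2} and its dual, it contains $\cU$, $\cU(-1)$, $\cU^\vee(-6)$ and $\cU^\vee(-7)$. So it contains the whole collection \eqref{eq:coll}, and $\cT$ is a generator.

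\smallskip
\emph{Type $A_4^G$.} Let $\cT$ be the sum of the ten bundles in Proposition~\ref{prop:levels}. It is good, and it generates by \eqref{eq:coll} and \eqref{eq:Gr}. Tilting bundles for this flop are studied in \cite{DHKR25}; the vanishings we need can be checked directly.

On $X_+$, index the Schur powers of $\cU^\vee$ by triples. Let $\eta$ occur in $\cT^\vee\otimes\cT$, and let $\xi$ occur in the product of $\eta$ with $\Sym^k(N^\vee)$. By Bott's theorem, higher cohomology requires
\[ \xi_3\leq-3,\qquad\xi_2\notin\{-2,-3\},\qquad\xi_1\notin\{-3,-4\}. \]
If $\eta_3\leq-4$, then $\eta$ is $(-4,-4,-4)$ or $(-3,-4,-4)$. If $\eta_3=-3$, then $\eta_2\leq-2$, because $\Sym^2\cU(w)$ occurs only with $w\geq0$. This excludes $k=0$. Since $\xi_3\geq\eta_3+k$, the only other possibility is $k=1$, $\eta_3=-4$ and $\xi_3=-3$, and then $\xi_2=-2$. So $\Ext^{>0}(\cT,\cT)=0$.

On $X_-$, the bundle $\cT^\st$ is filtered by $\cO(w)$ and $\cU_-(w)$ with $0\leq w\leq4$, by \eqref{eq:J}. So its endomorphism bundle is filtered by Schur powers $(a,b)$ of $\cU_-^\vee$ with $a\geq-4$, $b\geq-5$ and $a-b\leq2$. After tensoring with $\Sym^k(N^\vee)$, Bott's theorem applies to the sequence
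\[ (a+2k+4,\ b+2k+3,\ k+2,\ 1,\ 0). \]
Suppose that its entries are distinct. If $k=0$, then $a\geq-1$, so $b\geq0$ and there is no inversion. If $k\geq1$, the second entry is at least $2$, and the first is at least $\max(3,2k)\geq k+2$. So there is at most one inversion. Hence $\Ext^{\geq2}(\cT^\st,\cT^\st)=0$.

\smallskip
\emph{Type $G_2$.} We use the following from \cite[Section~3]{Hara21}, twisted by $\cO(-1)$. There is an extension $0\to\cU(-2)\to G\to\cU\to0$ on $X_+$ such that
\[ \cT=\cO\oplus\cO(-1)\oplus\cO(-2)\oplus\cU\oplus\cU(-1)\oplus G \]
and $\cT^\st$ are tilting bundles. Moreover $\cU^\st$ is an extension of $\cO(2)$ by $\cO(-1)$, and $G^\st=\mathcal S(2)$, where $\mathcal S$ is the spinor bundle of $Q^5$. In particular $\cU^\st|_{Z_-}=\cO(2)\oplus\cO(-1)$, and $G^\st$ is globally generated. It remains to show that $G$ is good.

The bundle $\cU(-2)$ satisfies $(\mathrm R_0)$ by \eqref{eq:coll}. As in Lemma~\ref{lem:level}, $\Phi(\cU(-2))$ then has two cohomology sheaves: $\cU(-2)^\st$ in degree $0$, and
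\[ R^1p_{-*}(p_+^*\cU(-1,1))=R^1p_{-*}\cO(-2,2)=\cO_{Z_-}(-1) \]
in degree $1$. Here we used $\cU_+/\cU_-=\cO(-1,1)$ and $\omega_{W/Z_-}=\cO(-2,3)$. So the cohomology sheaves $\cH^i$ of $\Phi(G)$ fit into an exact sequence
\[ 0\to\cU(-2)^\st\to\cH^0\to\cU^\st\xrightarrow{\delta}\cO_{Z_-}(-1)\to\cH^1\to0. \]
The sheaf $\cH^0$ is torsion free, so $\cH^0\subset G^\st$. If $\delta=0$, then $\cH^0$ is locally free and equals $G^\st$. It would then surject onto $\cU^\st$, which is not globally generated. So $\delta\neq0$. Any non-zero map $\cO(2)\oplus\cO(-1)\to\cO(-1)$ on $Z_-$ is surjective, hence $\cH^1=0$. Finally, $\delta$ kills the image of the globally generated bundle $G^\st$, and the kernel of $G^\st\to\cU^\st$ is $\cU(-2)^\st$. Therefore $\cH^0=G^\st$.
\end{proof}

\subsection{Arbitrary models}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
Consider first a model of relative dimension $d$ over a base $B$, as in Section~\ref{sec:constr}. Let $\cK'=\cK^\vee\otimes\omega_{X_+/B}[d]$ be the adjoint kernel, and let $\cM$ on $X_+\times_BX_+$ be the kernel of $\Phi_{\cK'}\circ\Phi_\cK$. The support of $\cM$ is proper over the first factor, and $\cM$ is $\cO_\Delta$ over $X_+\setminus\cZ_+$. Its formation commutes with restriction to fibres over $B$. Call a closed point $x\in X_+$ \emph{regular} if the derived fibre of $\cM$ over $x$ is $\cO_x$.

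Near a regular point the support of $\cM$ is finite over $X_+$, and $R\pr_{1*}\cM$ is a line bundle by Nakayama's lemma. So $\cM$ is a sheaf there, torsion free over $X_+$. The ideal of the diagonal kills it generically, hence everywhere. Thus $\cM$ is a line bundle on the diagonal near $x$. In particular, regularity is an open condition.

Now take any model. Deform $X_\pm$ to the normal cones of $\cZ_\pm$, and $\wX$ to the normal cone of $E$. This gives a model over $B=\A^1$ with centres $\cZ_\pm\times\A^1$, whose fibres over $t\neq0$ are the given model. The fibre over $0$ is itself a model over the base $M$, and its fibres are canonical local models. By Proposition~\ref{prop:local}, all points over $t=0$ are regular. For $z\in\cZ_+$, openness shows that $(z,t)$ is regular for some $t\neq0$.

Hence every point of the given $X_+$ is regular, and $\cM$ is a line bundle on the diagonal. The same argument applies to the kernel of $\Phi_\cK\circ\Phi_{\cK'}$. So $\cK$ is invertible under convolution, and $\Phi$ is an equivalence.
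\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (3)]
We claim that the push-forward of each $\cQ_k(k,k)$ to $\cZ_+$ vanishes. This can be checked on $P$. It is clear for $\cO_P$ and $\cR^{\rm tr}$, and it holds for $\cR^{\rm inc}$ because $\cU_-$ is acyclic. In type $D_5$, both $\cU_-$ and $\Sym^2\cU_-$ are acyclic, so $\cR^{\rm Cl}(0,1)$ pushes forward to $(S_+\otimes\cO)/\cB_2$. This bundle surjects onto $p_{+*}\cO(0,1)$, and both have rank $5$. The claim follows.

The maps $f_\pm$ contract the linear spaces coming from the fibres of $p_\mp$. Since $Z_\pm$ has Picard rank one, they contract all fibres of $\cZ_\pm\to M$. Thus $f_+\pr_+=f_-\pr_-$ on $\mathcal P$. By the claim and the projection formula, $Rf_{-*}\circ\Phi_{\cQ_k(k,k)}=0$. So $\alpha_0$ induces
\[ Rf_{-*}\circ\Phi\simeq Rf_{-*}R\phi_{-*}L\phi_+^*\simeq Rf_{+*}. \]

Since $\cK$ is invertible, $\End(\cK)=H^0(\cO_{X_+})$, and an endomorphism of $\cK$ is determined outside $\mathcal P$. The two actions of $H^0(\cO_Y)$ on $\cK$ agree there, so $\Phi$ is $H^0(\cO_Y)$-linear.
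\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D4}]
As schemes $\wX\cap P=E$, so there is an exact sequence
\[ 0\to\cO_{\wX}(-E)\to\cO_\Gamma\to\cO_P\to0. \]
By \eqref{eq:obs} and adjunction,
\[ \Ext^3(\cO_\Gamma,\cO_P(-1,-1))\simeq\Ext^3_P(L\nu^*\cO_{\wX}(-E),\cO(-1,-1)). \]
The cohomology sheaves of $L\nu^*\cO_{\wX}(-E)$ are supported on $W$, which has codimension $3$ in $P$. So only the one in degree zero, $\cO_W(1,1)$, contributes, and the group is $H^0(\cO_W)=\C$.

The cone of $\alpha_1$ is $\cO_P(-1,-1)[3]$. The octahedral axiom therefore gives a triangle $\cO_P(-1,-1)[2]\to\cK\to\cO_\Gamma$. It does not split, because $\End(\cK)=H^0(\cO_{X_+})$ has no non-trivial idempotents. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{DHKR25}

\bibitem[Bar20]{Bar20} F.~Barbacovi, \emph{Spherical functors and the flop-flop autoequivalence}, arXiv:2007.14415.

\bibitem[BO95]{BO95} A.~Bondal and D.~Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

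\bibitem[Bri99]{Bri99} T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. \textbf{31} (1999), 25--34.

\bibitem[DHKR25]{DHKR25} W.~Donovan, W.~Hara, M.~Kapustka and M.~Rampazzo, \emph{Window categories for a simple $9$-fold flop of Grassmannian type}, arXiv:2510.06184.

\bibitem[Har21]{Hara21} W.~Hara, \emph{On the Abuaf--Ueda flop via non-commutative crepant resolutions}, SIGMA \textbf{17} (2021), 044.

\bibitem[Har22]{Hara22} W.~Hara, \emph{On derived equivalence for Abuaf flop: mutation of non-commutative crepant resolutions and spherical twists}, arXiv:1706.04417.

\bibitem[Har24]{Hara24} W.~Hara, \emph{Derived equivalence for the simple flop of type $G_2^\dagger$ via tilting bundles}, arXiv:2412.14314.

\bibitem[Har25]{Hara25} W.~Hara, \emph{Derived equivalence for the simple flop of type $D_4$ via tilting bundles}, arXiv:2508.04579.

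\bibitem[Kan22]{Kan22} A.~Kanemitsu, \emph{Mukai pairs and simple K-equivalence}, Math. Z. \textbf{302} (2022).

\bibitem[Kaw02]{Kaw02} Y.~Kawamata, \emph{D-equivalence and K-equivalence}, J. Differential Geom. \textbf{61} (2002), 147--171.

\bibitem[KP16]{KP16} A.~Kuznetsov and A.~Polishchuk, \emph{Exceptional collections on isotropic Grassmannians}, J. Eur. Math. Soc. \textbf{18} (2016), 507--574.

\bibitem[Kuz06]{Kuz06} A.~Kuznetsov, \emph{Hyperplane sections and derived categories}, Izv. Math. \textbf{70} (2006), 447--547.

\bibitem[Mor22]{Mor22} H.~Morimura, \emph{Derived equivalences for the flops of type $C_2$ and $A_4^G$ via mutation of semiorthogonal decomposition}, arXiv:1812.06413.

\bibitem[Nam03]{Nam03} Y.~Namikawa, \emph{Mukai flops and derived categories}, J. Reine Angew. Math. \textbf{560} (2003), 65--76.

\bibitem[RX24]{RX24} M.~Rampazzo and Y.~Xie, \emph{Derived equivalence for the simple flop of type $D_5$}, arXiv:2410.20446.

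\bibitem[Ued19]{Ueda19} K.~Ueda, \emph{$G_2$-Grassmannians and derived equivalences}, Manuscripta Math. \textbf{159} (2019).

\bibitem[Xie24]{Xie24} Y.~Xie, \emph{Derived equivalences of generalized Grassmannian flops: $D_4$ and $G_2^\dagger$ cases}, arXiv:2412.17130.

\end{thebibliography}

\end{document}
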